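\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Two Rank Three Nahm Sum Identities]
{A Short Proof of Two Rank Three Nahm Sum Identities of Cao and Wang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Wang expressed the Nahm sums dual to the lift of Zagier's eleventh rank two example in terms of infinite products. Their proof relies on two identities conjectured by Vlasenko and Zwegers, whose $q$-series proof in turn needs four identities of Rogers and a computer verification. We give a short proof that assumes only the finite $q$-binomial theorem, Sylvester's identity and the triple and quintuple product identities. The Vlasenko--Zwegers identities are proved along the way. As an application, we write each of the two Nahm sums as a single theta series divided by the cube of an Euler product.
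\end{abstract}

\maketitle

\section{Introduction}

Nahm's problem asks for which positive definite $A\in\mathbb{Q}^{r\times r}$, $B\in\mathbb{Q}^r$ and $C\in\mathbb{Q}$ the series
\begin{align*}
f_{A,B,C}(q):=\sum_{n\in\Z_{\geq0}^r}\frac{q^{\frac12n^\mathrm{T}An+n^\mathrm{T}B+C}}{(q;q)_{n_1}\cdots(q;q)_{n_r}}
\end{align*}
is modular. Our notation is the usual one: $|q|<1$, and for $0\leq n\leq\infty$,
\begin{gather*}
(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k),\qquad (a_1,\dots,a_m;q)_n:=(a_1;q)_n\cdots(a_m;q)_n,\\
J_m:=(q^m;q^m)_\infty,\qquad J_{a,m}:=(q^a,q^{m-a},q^m;q^m)_\infty.
\end{gather*}

Zagier \cite[Table 2]{Zagier} listed eleven examples in rank two. Cao and Wang \cite{CW} lifted them to rank three and passed to the duals, and in this way obtained new modular Nahm sums from Examples 1, 9 and 11. Example 11 leads to
\begin{align*}
A=\begin{pmatrix}3/2&-1/2&-1/2\\-1/2&3/2&-1/2\\-1/2&-1/2&3/2\end{pmatrix},\qquad
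B=\begin{pmatrix}0\\0\\0\end{pmatrix},\ \begin{pmatrix}-1/2\\1/2\\-1/2\end{pmatrix}.
\end{align*}
The subject of this paper is their evaluation of these two sums.

\begin{theorem}[{\cite[Theorem 1.1]{CW}}]\label{thm-main}
We have
\begin{align}
&\sum_{i,j,k\geq0}\frac{q^{3i^2+3j^2+3k^2-2ij-2ik-2jk}}{(q^4;q^4)_i(q^4;q^4)_j(q^4;q^4)_k}\nonumber\\
&\qquad=\frac{J_6^5J_{28,60}}{J_3^2J_4^2J_{12}^2}+2q^3\frac{J_2^2J_3J_{12}J_{12,60}}{J_1J_4^3J_6}-q^4\frac{J_6^5J_{8,60}}{J_3^2J_4^2J_{12}^2},\label{main-1}\\
&\sum_{i,j,k\geq0}\frac{q^{3i^2+3j^2+3k^2-2ij-2ik-2jk-2i+2j-2k}}{(q^4;q^4)_i(q^4;q^4)_j(q^4;q^4)_k}\nonumber\\
&\qquad=2\frac{J_2^2J_3J_{12}J_{24,60}}{J_1J_4^3J_6}+q\frac{J_6^5J_{16,60}}{J_3^2J_4^2J_{12}^2}+q^5\frac{J_6^5J_{4,60}}{J_3^2J_4^2J_{12}^2}.\label{main-2}
\end{align}
\end{theorem}

The proof in \cite{CW} is the only one we know of. It uses a double constant term and the $q$-Gauss sum to reduce the theorem to two identities of modulus 45 for Zagier's Example 10, and these identities carry the difficulty. They were conjectured by Vlasenko and Zwegers \cite{VZ}. Cherednik and Feigin \cite{CF} obtained the modularity of the sums from nilpotent double affine Hecke algebras, and Cao, Rosengren and Wang \cite{CRW} gave a $q$-series proof. That proof transforms Example 10 into Example 5, reduces Example 5 to single sums by another constant term computation, and applies four identities of Rogers. The resulting products are then matched with those of modulus 45 by a Maple computation based on modularity.

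The proof given here replaces this whole chain. We collect the double sums of Example 10 into one Laurent series in a variable $x$, and sum that series by three applications of one elementary identity, Lemma \ref{lem-basic}. At a single value of $x$ the result is a quintuple product, which determines the double sums directly in the form required by Theorem \ref{thm-main}. A fourth application of Lemma \ref{lem-basic} takes the place of the constant term computation in \cite{CW}. The two identities are treated together. We quote no identity of Rogers--Ramanujan type, and we use neither modular forms nor a computer.

What is new is the route, and the intermediate formulas should be credited as follows. The reduction \eqref{eq-reduction} and the splitting of the double sums modulo 3 are due to Cao and Wang \cite[Section 5]{CW}. Lemma \ref{lem-G} is known in representation theory, where it equates the Weyl--Kac formula for level three characters of $\widehat{\mathfrak{sl}}_2$ with the formulas of Lepowsky and Primc \cite{LP} and of Stoyanovsky and Feigin \cite{SF}. Our proof of it is a bilateral Bailey chain (see \cite{BMS,DJK}), and related transformations with more parameters were given by Schlosser \cite[Section 4]{Schlosser}. In the same language the double sums are normalized string functions, and product formulas for the level three string functions go back to Kac and Peterson \cite{KP}. None of these results is assumed below.

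Section \ref{sec-pre} states the classical identities we use and proves Lemma \ref{lem-basic}. We evaluate the double sums in Section \ref{sec-10} and deduce Theorem \ref{thm-main} in Section \ref{sec-11}. Section \ref{sec-app}, which is not needed for the theorem, gives shorter formulas for the two Nahm sums.

\section{Preliminaries}\label{sec-pre}

By analytic continuation we may assume throughout that $0<q<1$. We put $1/(q;q)_n=0$ for $n<0$ and $\qbinom{n}{k}=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}$. The following four identities are all that the proof quotes.
\begin{enumerate}[(1)]
\item The finite $q$-binomial theorem \cite[Theorem 3.3]{Andrews}:
\begin{align}\label{q-binomial}
(z;q)_n=\sum_{h=0}^n\qbinom{n}{h}(-z)^hq^{\binom h2}.
\end{align}
\item Sylvester's identity \cite[Theorem 9.2]{Andrews}:
\begin{align}\label{Sylvester}
\sum_{k\geq0}(-z)^kq^{k(3k-1)/2}(1-zq^{2k})\frac{(z;q)_k}{(q;q)_k}=(z;q)_\infty.
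\end{align}
\item The triple product identity \cite[Theorem 2.8]{Andrews}:
\begin{align}\label{JTP}
\sum_{n\in\Z}(-z)^nq^{\binom n2}=(q,z,q/z;q)_\infty.
\end{align}
\item The quintuple product identity \cite[Exercise 5.6]{GR}:
\begin{align}\label{QPI}
\sum_{m\in\Z}(-1)^mq^{m(3m+1)/2}(z^{-3m}+z^{3m+1})=\frac{(q,z^2,q/z^2;q)_\infty}{(z,q/z;q)_\infty}.
\end{align}
\end{enumerate}
Shifting the index in \eqref{JTP} gives
\begin{align}\label{shift}
(zq^n,q^{1-n}/z;q)_\infty=(-z)^{-n}q^{-\binom n2}(z,q/z;q)_\infty,\qquad n\in\Z.
\end{align}

The first formula in the next lemma is the summation behind the weak Bailey lemma. The second reduces to Cauchy's identity when $i=0$.

\begin{lemma}\label{lem-basic}
For integers $N,i\geq0$ and any $a$ we have
\begin{align}
\sum_{k=0}^N\frac{a^kq^{k^2}(aq^{k+1};q)_\infty}{(q;q)_k(q;q)_{N-k}}&=\frac{(aq^{N+1};q)_\infty}{(q;q)_N},\label{basic-1}\\
\sum_{k\geq0}\frac{a^kq^{k(k-i)}(aq^{k+1};q)_\infty}{(q;q)_k}&=\sum_{r=0}^i\qbinom{i}{r}a^rq^{r(r-i)}.\label{basic-2}
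\end{align}
\end{lemma}

\begin{proof}
Expand $(aq^{k+1};q)_{N-k}$ by \eqref{q-binomial} and put $r=k+h$. This gives
\begin{align*}
\sum_{k=0}^N\frac{a^kq^{k(k-i)}(aq^{k+1};q)_{N-k}}{(q;q)_k(q;q)_{N-k}}
=\sum_{r=0}^N\frac{a^rq^{r(r-i)}}{(q;q)_r(q;q)_{N-r}}\sum_{h=0}^r\qbinom{r}{h}(-q^{i-r+1})^hq^{\binom h2}.
\end{align*}
By \eqref{q-binomial} again, the inner sum is $(q^{i-r+1};q)_r=(q;q)_r\qbinom{i}{r}$. Taking $i=0$ and multiplying by $(aq^{N+1};q)_\infty$ gives \eqref{basic-1}. Letting $N\to\infty$ gives \eqref{basic-2} by dominated convergence.
\end{proof}

\section{The double sums in Zagier's Example 10}\label{sec-10}

Fix $\epsilon\in\{0,1\}$ and put $\ell=1+\epsilon$. The cases $\epsilon=0$ and $\epsilon=1$ will give \eqref{main-1} and \eqref{main-2}, respectively. Let
\begin{align*}
E(r,s):=2r^2+2rs+2s^2-\epsilon(2r+s).
\end{align*}
For $t\in\Z$ and $x\neq0$ we define
\begin{align*}
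S_t(q)&:=\sum_{\substack{r,s\geq0\\ r-s\equiv t\ (\mathrm{mod}\ 3)}}\frac{q^{E(r,s)}}{(q^3;q^3)_r(q^3;q^3)_s},\\
G(x;q)&:=\sum_{\substack{n_1,n_2,n_3\in\Z\\ n_1\geq n_2\geq n_3}}\frac{x^{n_1+n_2+n_3}q^{n_1^2+n_2^2+n_3^2-\epsilon n_1}}{(q;q)_{n_1-n_2}(q;q)_{n_2-n_3}}.
\end{align*}
In the second sum put $r=n_1-n_2$, $s=n_2-n_3$ and $t=n_1+n_2+n_3=3n_2+r-s$. Then
\begin{align}\label{eq-exponent}
3(n_1^2+n_2^2+n_3^2-\epsilon n_1)=t^2-\epsilon t+E(r,s),
\end{align}
and hence
\begin{align}\label{G-S}
G(x;q^3)=\sum_{t\in\Z}S_t(q)q^{t^2-\epsilon t}x^t.
\end{align}

\begin{lemma}\label{lem-G}
For $x\neq0$ we have
\begin{align}\label{G-formula}
(x,q/x;q)_\infty\,G(x;q)=\sum_{m\in\Z}q^{5m^2-\ell m}\big(x^{5m}-x^{\ell-5m}\big).
\end{align}
\end{lemma}

\begin{proof}
For $m,n\in\Z$ let
\begin{align*}
\alpha_m:=(1-xq^{2m})x^{2m}q^{2m^2-m},\qquad \phi_m(n):=\frac{(xq^{n+m+1};q)_\infty}{(q;q)_{n-m}}.
\end{align*}
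We first rewrite Sylvester's identity as
\begin{align}\label{seed}
\sum_{m\leq n}\alpha_m\phi_m(n)=(x,q/x;q)_\infty\qquad\text{for every }n\in\Z.
\end{align}
For $n=0$, put $m=-k$ and use
\begin{align*}
(xq^{1-k};q)_\infty=(-x)^kq^{-\binom k2}(1/x;q)_k(xq;q)_\infty.
\end{align*}
The left side of \eqref{seed} becomes $-x(xq;q)_\infty$ times the sum in \eqref{Sylvester} with $z=1/x$. It therefore equals $-x(xq,1/x;q)_\infty=(x,q/x;q)_\infty$. For general $n$, replace $x$ by $xq^{2n}$ and $m$ by $m-n$ in the case just proved. This turns $\phi_m(0)$ into $\phi_m(n)$ and multiplies $\alpha_m$ by $x^{-2n}q^{n-2n^2}$. By \eqref{shift} the right side is multiplied by the same factor, so \eqref{seed} follows.

Next, Lemma \ref{lem-basic} with $a=xq^{2m}$, $k=\nu-m$, $N=n-m$ and $i=\epsilon$ reads
\begin{align}
\sum_{\nu=m}^n\frac{x^\nu q^{\nu^2}}{(q;q)_{n-\nu}}\phi_m(\nu)&=x^mq^{m^2}\phi_m(n),\label{step}\\
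\sum_{\nu\geq m}x^\nu q^{\nu^2-\epsilon\nu}\phi_m(\nu)&=x^mq^{m^2-\epsilon m}(1+\epsilon xq^{2m}).\label{last}
\end{align}
Multiply the summand of $G(x;q)$ by \eqref{seed} with $n=n_3$. For fixed $m$, sum over $n_3$ and then $n_2$ by \eqref{step}, and finally over $n_1$ by \eqref{last}. We obtain
\begin{align*}
(x,q/x;q)_\infty\,G(x;q)&=\sum_{m\in\Z}\alpha_mx^{3m}q^{3m^2-\epsilon m}(1+\epsilon xq^{2m})\\
&=\sum_{m\in\Z}x^{5m}q^{5m^2-\ell m}(1-x^\ell q^{2\ell m}).
\end{align*}
Replacing $m$ by $-m$ in the second term gives \eqref{G-formula}.

It remains to justify the change in the order of summation. By \eqref{shift}, for all $n\in\Z$,
\begin{align*}
|(xq^{n+1};q)_\infty|\leq(-|x|q^{n+1},-q^{-n}/|x|;q)_\infty=O\big(|x|^{-n}q^{-n(n+1)/2}\big).
\end{align*}
Thus the terms of the fourfold sum are $O(K^{|m|+|n_1|+|n_2|+|n_3|}q^P)$, where $K$ depends only on $x$ and $q$, and
\begin{align*}
P=n_1^2+n_2^2+n_3^2+2m^2-\tfrac12(n_3+m)^2=n_1^2+n_2^2+m^2+\tfrac12(n_3-m)^2.
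\end{align*}
Since $P$ is positive definite, the sum converges absolutely.
\end{proof}

Summing the next formulas over $t\in\{-1,0,1\}$ gives the Vlasenko--Zwegers identities.

\begin{lemma}\label{lem-S}
For $\epsilon=0$ we have
\begin{align}\label{S-0}
S_0(q)=\frac{J_{21,45}-q^3J_{6,45}}{J_3},\qquad S_1(q)=S_{-1}(q)=\frac{q^2J_{9,45}}{J_3}.
\end{align}
For $\epsilon=1$ we have
\begin{align}\label{S-1}
S_0(q)=S_1(q)=\frac{J_{18,45}}{J_3},\qquad S_{-1}(q)=\frac{qJ_{12,45}+q^4J_{3,45}}{J_3}.
\end{align}
\end{lemma}

\begin{proof}
Replacing $x$ by $1/x$ multiplies $(x,q/x;q)_\infty$ by $-x^{-1}$ and the right side of \eqref{G-formula} by $-x^{-\ell}$. Hence $G(1/x;q)=x^{-\epsilon}G(x;q)$, and \eqref{G-S} gives $S_t=S_{\epsilon-t}$. So it suffices to find $S_0$ and $S_{-1}$.

We replace $(x,q)$ by $(-q^\ell,q^3)$ in \eqref{G-formula} and compute both sides. The map $t\mapsto-1-t$ changes the sign of $(-1)^tq^{t^2+t}$. Modulo 3 it preserves the class $1$ and interchanges the classes $0$ and $-1$. Therefore, by \eqref{G-S} and \eqref{JTP},
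\begin{align*}
G(-q^\ell;q^3)&=\sum_{t\in\Z}(-1)^tq^{t^2+t}S_t\\
&=(S_0-S_{-1})\sum_{n\in\Z}(-1)^nq^{9n^2+3n}=(S_0-S_{-1})J_6.
\end{align*}
Since $(-q,-q^2;q^3)_\infty=J_2J_3/(J_1J_6)$, the left side of \eqref{G-formula} becomes
\begin{align*}
(S_0-S_{-1})\frac{J_2J_3}{J_1}.
\end{align*}
The right side becomes
\begin{align*}
\sum_{m\in\Z}(-1)^m\big(q^{15m^2+2m}+q^{15m^2+8m+1}\big)&\qquad\text{if }\ell=1,\\
\sum_{m\in\Z}(-1)^m\big(q^{15m^2-4m}+q^{15m^2+14m+3}\big)&\qquad\text{if }\ell=2.
\end{align*}
Here, for $\ell=1$ we replaced $m$ by $-m$ in the second term. For $\ell=2$ we replaced $m$ by $-m$ in the first term and by $m+1$ in the second. These are the sums \eqref{QPI} in base $q^{10}$ with $z=q^{2\ell-1}$, so they equal
\begin{align*}
\frac{(q^{10},q^{4\ell-2},q^{12-4\ell};q^{10})_\infty}{(q^{2\ell-1},q^{11-2\ell};q^{10})_\infty}=\frac{J_2}{(q^\ell,q^{5-\ell};q^5)_\infty}=\frac{J_2J_{3-\ell,5}}{J_1}.
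\end{align*}
Comparing the two sides, we get
\begin{align}\label{S-difference}
J_3\,(S_0-S_{-1})=J_{3-\ell,5}.
\end{align}

By \eqref{eq-exponent}, all exponents of $q$ in $S_0$ are multiples of 3, while all those in $S_{-1}$ are congruent to $-\ell\not\equiv0$ modulo 3. So \eqref{S-difference} determines both series. Indeed, splitting $n$ modulo 3 and using \eqref{JTP}, we have
\begin{align*}
J_{2,5}&=\sum_{n\in\Z}(-1)^nq^{n(5n+1)/2}=\big(J_{21,45}-q^3J_{6,45}\big)-q^2J_{9,45},\\
J_{1,5}&=\sum_{n\in\Z}(-1)^nq^{n(5n+3)/2}=J_{18,45}-\big(qJ_{12,45}+q^4J_{3,45}\big).
\end{align*}
This proves \eqref{S-0} and \eqref{S-1}.
\end{proof}

\section{Dual to the lift of Zagier's Example 11}\label{sec-11}

We denote the left sides of \eqref{main-1} and \eqref{main-2} by $F_0(q)$ and $F_1(q)$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $j=k+d$ in $F_\epsilon(q)$. The exponent of $q$ becomes
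\begin{align*}
3i^2-2id+3d^2+2\epsilon(d-i)+4k(k+d-i).
\end{align*}
We have $J_4/(q^4;q^4)_{k+d}=(q^{4(k+d+1)};q^4)_\infty$, and this vanishes when $k+d<0$. So we may sum over all $d\in\Z$ and $i,k\geq0$. The sum over $k$ is \eqref{basic-2} with $(a,q)$ replaced by $(q^{4d},q^4)$. Writing $i=r+s$, we find that
\begin{align*}
J_4F_\epsilon(q)=\sum_{d\in\Z}\sum_{r,s\geq0}\frac{q^{3d^2+2d(r-s)+3r^2+2rs+3s^2+2\epsilon(d-r-s)}}{(q^4;q^4)_r(q^4;q^4)_s}.
\end{align*}
With $t=3d+r-s$ the exponent is $\frac13(t^2+2\epsilon t)+\frac43E(r,s)$. Hence
\begin{align}\label{eq-reduction}
J_4F_\epsilon(q)=q^{-\epsilon/3}\sum_{t\in\Z}q^{(t+\epsilon)^2/3}S_t(q^{4/3}).
\end{align}
The sum of $q^{u^2/3}$ over $u\equiv0\pmod3$ is $\theta_0$, and over either class $u\equiv\pm1\pmod3$ it is $q^{1/3}\theta_1$, where by \eqref{JTP}
\begin{align*}
\theta_0&:=\sum_{n\in\Z}q^{3n^2}=(-q^3,-q^3,q^6;q^6)_\infty=\frac{J_6^5}{J_3^2J_{12}^2},\\
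\theta_1&:=\sum_{n\in\Z}q^{3n^2+2n}=(-q,-q^5,q^6;q^6)_\infty=\frac{J_2^2J_3J_{12}}{J_1J_4J_6}.
\end{align*}
Inserting Lemma \ref{lem-S} into \eqref{eq-reduction} now gives
\begin{align*}
J_4^2F_0(q)&=\theta_0\big(J_{28,60}-q^4J_{8,60}\big)+2q^3\theta_1J_{12,60},\\
J_4^2F_1(q)&=\theta_0\big(qJ_{16,60}+q^5J_{4,60}\big)+2\theta_1J_{24,60}.
\end{align*}
These are \eqref{main-1} and \eqref{main-2}.
\end{proof}

\section{An application}\label{sec-app}

Other values of $x$ in Lemma \ref{lem-G} collapse each right side of Theorem \ref{thm-main} to a single term.

\begin{corollary}
We have
\begin{align*}
F_0(q)&=\frac1{J_4^3}\sum_{n\in\Z}(-1)^n(5n+1)q^{5n^2+2n},\\
F_1(q)&=\frac1{J_4^3}\sum_{n\in\Z}(-1)^n(5n+2)q^{5n^2+4n}.
\end{align*}
\end{corollary}

\begin{proof}
In \eqref{eq-reduction} write $t=-2u$ or $t=-2u-3$, according to the parity of $t$. In both cases $S_t=S_u$, so \eqref{G-S} gives
\begin{align}\label{F-G}
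J_4F_\epsilon(q)=G(1;q^4)+q^{5-2\ell}G(q^4;q^4).
\end{align}
Differentiating \eqref{G-formula} with respect to $x$ at the zeros $x=1$ and $x=q$ of $(x,q/x;q)_\infty$, we obtain
\begin{align*}
J_1^2G(1;q)&=\sum_{m\in\Z}(\ell-10m)q^{5m^2-\ell m},\\
J_1^2G(q;q)&=\sum_{m\in\Z}(10m+5-\ell)q^{5m^2+(5-\ell)m}.
\end{align*}
For the second formula we replaced $m$ by $m+1$ in the terms coming from $x^{\ell-5m}$. After substitution into \eqref{F-G}, these two series supply the terms $n=-2m$ and $n=-2m-1$ of $\sum_{n\in\Z}(-1)^n(5n+\ell)q^{5n^2+2\ell n}$.
\end{proof}

With $q=e^{2\pi i\tau}$ and $\eta(\tau)=q^{1/24}J_1$, the corollary says that $q^{\ell^2/5-1/2}F_\epsilon(q)$ is a unary theta series of weight $3/2$ divided by $\eta(4\tau)^3$. The modularity of the two Nahm sums therefore already follows from Lemma \ref{lem-G} and \eqref{eq-reduction}. Lemma \ref{lem-S} is needed only for the particular products in Theorem \ref{thm-main}.

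\end{document}
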